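\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathbb{D}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\sign}{sign}

\title{Gordian Distances and Metric Universality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, parity aside, the Gordian distances between finitely many knots obey no law but the triangle inequality: every finite connected bipartite graph embeds isometrically into the set of knots. The embedding is also isometric for the proper rational Gordian distance, and for the Dehn surgery distance of double branched covers. Moreover, every proper metric space embeds quasi-isometrically for all three distances. The same construction embeds every finite metric space with integer distances isometrically into the concordance group, and shows that the stable four-genus approximates every finite-dimensional norm.
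\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Counting crossing changes turns the set of knots into a metric space. Distances in that space are hard to determine, and much effort has gone into bounding them from below. Iltgen, Lewark and Marino \cite{ILM} obtained such a bound from Khovanov homology, the pseudometric~$\lambda$. They found that it even bounds a smaller distance, in which any exchange of rational tangles with the same connectivity counts as one step. Their bound has since been sharpened \cite{LMZ} and carried over to knot Floer homology \cite{Eft}.

In this paper, we ask what the spaces measured by these bounds look like. Are the mutual distances of a collection of knots restricted in any way, beyond the triangle inequality? Let us state our two main results before recalling the definitions. Throughout, $d$ denotes the path metric on the vertices of a graph.

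\begin{theorem}\label{thm:finite}
For every finite connected bipartite graph $\Gamma$, there are knots $K_v$, indexed by the vertices of $\Gamma$, such that for all $v,w$,
\[
u_\Sigma(K_v,K_w)=u_q(K_v,K_w)=u(K_v,K_w)=d(v,w).
\]
\end{theorem}

\begin{theorem}\label{thm:infinite}
For every connected graph $\Gamma$ whose vertices have finite valence, there are knots $K_v$ such that for all $v,w$,
\[
\tfrac14\, d(v,w)\leq u_\Sigma(K_v,K_w)\leq u_q(K_v,K_w)\leq u(K_v,K_w)\leq 3\,d(v,w).
\]
\end{theorem}

The three distances are the following.

\begin{dfn}
Let $K$ and $J$ be knots. The \emph{Gordian distance} $u(K,J)$ is the least number of crossing changes turning $K$ into $J$. The \emph{proper rational Gordian distance} $u_q(K,J)$ is the least number of steps doing so, if in each step a rational tangle is exchanged for another one whose arcs join the same pairs of end points. The \emph{surgery distance} $u_\Sigma(K,J)$ is the least number of Dehn surgeries on knots, with arbitrary slopes, turning the double branched cover $\Sigma(K)$ into $\Sigma(J)$.
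\end{dfn}

An exchange of rational tangles lifts to a Dehn surgery \cite{Mon}, and so
\begin{equation}\label{eq:chain}
u_\Sigma(K,J)\leq u_q(K,J)\leq u(K,J).
\end{equation}
Thus both theorems hold for every distance between $u_\Sigma$ and $u$. One such distance is obtained by allowing non-proper rational replacements. The theorems also apply to the graph whose vertices are closed oriented 3-manifolds and whose edges are Dehn surgeries.

\subsection{The geometry of the space of knots}
A metric space is \emph{proper} if its closed balls are compact.

\begin{corollary}\label{cor:metric}
Equip the set of knots with $u$ or with $u_q$.
\begin{enumerate}[label=(\roman*)]
\item Every finite metric space with integer distances, in which all triangles have even perimeter, embeds isometrically.
\item Every finite metric space embeds with additive error less than $2$.
\item Every proper metric space embeds quasi-isometrically. In particular, so does every finitely generated group and every complete connected Riemannian manifold.
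\item The set of knots admits no coarse embedding into a Hilbert space.
\end{enumerate}
\end{corollary}

Part (iv) limits what numerical invariants can achieve. There is no family of real-valued knot invariants $\nu_i$ such that $\sum_i(\nu_i(K)-\nu_i(J))^2$ is bounded above and below by functions of $u(K,J)$ that tend to infinity.

\subsection{The concordance group}
The smooth four-genus $g_4$ defines a metric $g_4(K\#-J)$ on the concordance group~$\mathcal{C}$. For this metric, the parity condition disappears, and we can control linear combinations as well. Let $\Gamma$ be a finite connected graph, and let $a=(a_v)$ be a real 0-chain on $\Gamma$ with $\sum a_v=0$. Its \emph{transportation norm} is
\begin{equation}\label{eq:transport}
\|a\|=\min_{\partial b=a}\ \sum_e|b_e|=\max_f\ \sum_v a_vf(v),
\end{equation}
where $b$ ranges over 1-chains and $f$ over integer-valued 1-Lipschitz functions on the vertices. The equality is the duality theorem for minimum cost flows. If $a$ is integral, then the minimum is attained by an integral chain.

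\begin{theorem}\label{thm:genus}
For every finite connected graph $\Gamma$ and every $\varepsilon>0$, there are knots $K_v$ such that all integral $a$ with $\sum a_v=0$ satisfy
\[
(1-\varepsilon)\|a\|\leq g_4^{\mathrm{top}}\bigl(\#_v\, a_vK_v\bigr)\leq g_4\bigl(\#_v\, a_vK_v\bigr)\leq\|a\|.
\]
\end{theorem}

Livingston's stable four-genus $g_{\mathrm{st}}(K)=\lim g_4(nK)/n$ extends to a seminorm on $\mathcal{C}\otimes\R$, see \cite{Liv10}.

\begin{corollary}\label{cor:genus}
The following hold both smoothly and topologically.
\begin{enumerate}[label=(\roman*)]
\item Every finite metric space with integer distances embeds isometrically into~$\mathcal{C}$.
\item For every finite-dimensional real normed space $X$ and every $\varepsilon>0$, there is a linear map $\varphi\colon X\to\mathcal{C}\otimes\R$ with $(1-\varepsilon)|x|\leq g_{\mathrm{st}}(\varphi(x))\leq|x|$ for all $x\in X$.
\end{enumerate}
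\end{corollary}

\subsection{The idea of the proofs}
We begin with a simple knot that has one distinguished crossing for each edge of~$\Gamma$. For each ball in $\Gamma$, we design a Brunnian modification of that knot. It comes undone as soon as one changes the crossing belonging to any one edge that leaves the ball. The knot $K_v$ carries the modifications of the balls that contain~$v$. So walking along an edge costs few crossing changes, however many balls one enters or leaves.

For the lower bound, we note that along any short sequence of surgeries, a subspace of small codimension of $H^1(\Sigma(K_v);\F_p)$ survives. A modification can only disappear if this subspace lies in one of finitely many hyperplanes, one for each edge leaving its ball. Concentric balls have no such edges in common, and so they impose independent conditions.

\subsection{A comparison with previously known results}
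Several particular spaces have been found inside the Gordian graph. Hirasawa and Uchida \cite{HU} found arbitrarily large complete graphs, Gambaudo and Ghys \cite{GG} found quasi-isometric copies of~$\Z^n$, and March\'e \cite{Mar} found a tree of infinite valence. Baader \cite{Baa} showed that two knots at distance two have infinitely many common neighbors. Related graphs of knots are not Gromov hyperbolic \cite{JLM}, and neither is the Dehn surgery graph \cite{HW}. To our knowledge, no universality result was known for any of these spaces.

Our tools are classical. The use of branched covers to count crossing changes goes back to Wendt \cite{Wen}. Commutators that die under each of several crossing changes are familiar from finite type invariants and knot adjacency, see e.g.\ \cite{AK}. The strategy of making an invariant large on a character that must survive is due to Gilmer \cite{Gil}. It was applied to the stable four-genus in \cite{Liv10,Ilt}, and with twisted homology in place of signatures in \cite{MP,Liv23}. What is new is the combination of these ideas, which makes the upper and the lower bounds meet for all pairs of vertices at once.

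We have not been able to remove the parity condition from Theorem~\ref{thm:finite}, nor the finiteness of valences from Theorem~\ref{thm:infinite}.

\begin{question}
Does every finite connected graph embed isometrically into the Gordian graph? Does every countable one embed quasi-isometrically?
\end{question}

The invariant $\lambda$ resembles an $\ell^\infty$-distance in its behavior under direct sums \cite[Section~3.1]{ILM}, and $\ell^\infty$ contains all finite metric spaces. Khovanov homology plays no part in our proofs, however.

\begin{question}
Can the knots in Theorem~\ref{thm:finite} be chosen such that $\lambda(K_v,K_w)=d(v,w)$ as well?
\end{question}

\subsection{Structure of the paper}
Section~\ref{sec:frames} describes the modifications. Section~\ref{sec:bound} establishes the lower bound for the surgery distance. Theorems~\ref{thm:finite} and~\ref{thm:infinite} and Corollary~\ref{cor:metric} are proven in Section~\ref{sec:embed}. Section~\ref{sec:genus}, which does not depend on Section~\ref{sec:bound}, contains the proofs of Theorem~\ref{thm:genus} and Corollary~\ref{cor:genus}.

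\section{Frames and switches}\label{sec:frames}

Knots are oriented, and graphs are assumed to have at least one edge and no loops. As in \cite{ILM}, $R(x)$ is the rational tangle of slope~$x$.

\subsection{Pairs of curves in a frame}
Let $\D$ be a disk, and let $D_1,\dots,D_k$, with $k\geq1$, be disjoint disks in its interior. Let $P$ be the closure of $\D\setminus\bigcup_j D_j$.

\begin{dfn}
A \emph{frame} is an embedded copy of $\D\times[0,1]$ in $S^3$. We call $P\times[0,1]$ its \emph{body}, the cylinders $D_j\times[0,1]$ its \emph{holes}, and the curves $\partial D_j\times\{\frac12\}$ its \emph{rims}. A knot is \emph{admissible} for the frame if it misses the body and has linking number zero with every rim.
\end{dfn}

Let us construct some two-component links in the interior of the body. Choose a disk $\D_0$ in the interior of $\D$, with all $D_j$ in the interior of~$\D_0$. Choose a small disk $Q$ in the interior of $P$ that meets $\D_0$ in a half-disk. In $Q$, draw two parallel segments $s_a$ and $s_b$, which start at interior points $a$ and $b$ of $\D_0$, cross $\partial\D_0$ once, and end outside of~$\D_0$. The group
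\[
F=\pi_1\bigl((P\cap\D_0)\setminus\{b\},\,a\bigr)
\]
is free on $x_1,\dots,x_k,y$. Here, $x_j$ encircles $D_j$ and misses $s_b$, while $y$ lies in $Q$ and encircles $b$, crossing $s_b$ once.

Put $J=[\frac13,\frac23]$, and let $\beta$ be the boundary of the \emph{rectangle} $s_b\times J$. Given $g\in F$, represent it by a loop parametrized by~$J$. Let $\alpha$ be obtained from the boundary of $s_a\times J$ by replacing the side $\{a\}\times J$ with the graph of that loop. Then $\alpha\cup\beta$ is a link, and a based homotopy of the loop induces an isotopy of the link. For $g=y$, it is a Hopf link in the ball $Q\times[0,1]$.

\begin{dfn}
For positive integers $m,q$, put
\[
g_0=y^m,\qquad g_j=g_{j-1}\,x_j^{q}\,g_{j-1}^{-1}\,x_j^{-q}\quad(1\leq j\leq k).
\]
The \emph{pair with parameters $(m,q)$} is the link $\alpha\cup\beta$ obtained from $g=y\,g_k$.
\end{dfn}

\begin{lem}\label{lem:pair}
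Let $\alpha\cup\beta$ be the pair with parameters $(m,q)$.
\begin{enumerate}[label=(\roman*)]
\item For each $j$, the pair is isotopic within $(P\cup D_j)\times[0,1]$ to a Hopf link in the ball $Q\times[0,1]$.
\item Each of $\alpha$ and $\beta$ bounds an embedded disk in the body.
\item Let $\rho$ be a homomorphism from $\pi_1(P)$ to the units of a commutative ring, and put $t_j=\rho(x_j)$. Up to sign and multiplication by a value of $\rho$, the $\rho$-twisted intersection number of $\alpha$ with the rectangle is
\begin{equation}\label{eq:Delta}
\Delta=1+m\prod_{j=1}^k\bigl(1-t_j^{q}\bigr).
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
(i) Filling in $D_j$ sets $x_j=1$. Then $g_j=\dots=g_k=1$, and so $g=y$.

(ii) The curve $\beta$ bounds the rectangle. If we forget $\beta$, the loop may be homotoped across $b$. This sets $y=1$, and thus $g=1$. So $\alpha$ is isotopic in the body to the boundary of $s_a\times J$.

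(iii) The intersection points correspond to the letters $y^{\pm1}$ in $g$. Each is weighted with its sign and with $\rho$ of the preceding subword, where $\rho(y)=1$. So the intersection number is the value $g'$ of the Fox derivative $\partial g/\partial y$. Since $\rho(g_j)=1$ for all $j$, we find $g_0'=m$, $g_j'=(1-t_j^q)\,g_{j-1}'$ and $g'=1+g_k'$.
\end{proof}

\subsection{Modifying a knot along frames}
To \emph{load} a frame means to cut $[0,1]$ into finitely many intervals, and to place one pair into each of the resulting layers of the frame. Each pair $(\alpha,\beta)$ is given the surgery coefficients $(0,0)$, $(2,1)$ or $(-2,-1)$. Surgery on a Hopf link with any of these coefficients yields~$S^3$. So by Lemma~\ref{lem:pair}(i), the surgery turns each layer into a ball again.

\begin{dfn}
Let $Z_1,Z_2,\dots$ be disjoint loaded frames, let $S$ be a knot that is admissible for all of them, and let $I$ be a finite set of indices. We denote by $S[I]\subset S^3$ the knot that $S$ becomes after surgery on all pairs in the frames $Z_i$ with $i\in I$.
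\end{dfn}

\begin{lem}\label{lem:loose}
If $S$ misses one of the holes of $Z_i$, then $S[I]=S[I\setminus\{i\}]$.
\end{lem}

\begin{proof}
The isotopies of Lemma~\ref{lem:pair}(i) take place in separate layers, away from $S$ and from the other frames. After them, each surgery in $Z_i$ merely replaces a ball disjoint from $S$ by a ball.
\end{proof}

By admissibility, each body has two disjoint lifts to $\Sigma(S)$. So $\Sigma(S[I])$ is obtained from $\Sigma(S)$ by surgery on two lifts of each pair. The deck transformation acts by $-1$ on $H_1(\Sigma(S))$, so the homology class of a lifted rim is well-defined up to sign.

\begin{dfn}
A class $\chi\in H^1(\Sigma(S);\F_p)$ \emph{detects} a frame if it is non-zero on the lifts of all of its rims.
\end{dfn}

\subsection{Switches}\label{subsec:switches}
A \emph{switch} for a knot $S$ is a ball $B$, together with an identification of the tangle $S\cap B$ with~$R(2)$. To \emph{open} the switch means to replace $R(2)$ by $R(0)$, which is a crossing change. The reverse operation \emph{closes} it. Let $D\subset B$ be a disk separating the two strands of $R(0)$. The curve $\partial D$, which we call the \emph{rim} of the switch, has linking number zero with~$S$.

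The preimage of $B$ in the double branched cover is a solid torus. When the switch is open, a lifted rim is a meridian of that solid torus. The slopes $0$ and $2$ have distance two. So when the switch is closed, a lifted rim is homologous to $\pm2$ times the core.

Suppose disjoint switches $B_e$ are given, together with a finite non-empty set $A$ of their indices. In each $B_e$ with $e\in A$, take a parallel copy of $D$ and extend it slightly beyond~$\partial B_e$. Join these disks to a single disk by thin bands that miss $S$ and all switches, and thicken the result. We get a frame whose holes are the thickened copies of $D$, and we say that it is \emph{attached to}~$A$. The knot $S$ is admissible for this frame, and stays so when switches are opened. The construction only adds collars and thin 1-handles to the union of $S$ and the switches, so the complement remains connected. We may therefore repeat it to obtain disjoint frames attached to any given sets.

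We write $S^e$ for the knot obtained from $S$ by opening $B_e$.

\begin{lem}\label{lem:switch}
Consider disjoint loaded frames attached to sets of switches. Then $S^e[I]$ is obtained from $S[I]$ by a crossing change, whose sign does not depend on~$I$. If all frames in the symmetric difference of $I$ and $I'$ are attached to sets containing $e$, then $S^e[I]=S^e[I']$.
\end{lem}

\begin{proof}
The surgeries take place outside of $B_e$, which gives the first statement. The knot $S^e$ misses all holes in $B_e$, so the second one follows from Lemma~\ref{lem:loose}.
\end{proof}

For odd $N\geq3$, let $T_N$ be a twist knot of determinant $N$. Its clasp is a switch, and opening it yields the unknot. So the lens space $\Sigma(T_N)$ arises from $S^3$ by surgery on a knot whose meridian is the lifted rim. Hence the lifted rim generates $H_1(\Sigma(T_N))\cong\Z/N$.

For a finite set $E$, let $S(E,N)$ be the connected sum of copies of $T_N$ indexed by $E$. We tie the summands in disjoint balls $C_e$, each meeting the knot in one arc, and let $B_e\subset C_e$ be the clasps. With $\mu_e$ denoting a lifted rim of $B_e$, we have
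\begin{equation}\label{eq:basis}
H_1\bigl(\Sigma(S(E,N))\bigr)=\bigoplus_{e\in E}(\Z/N)\,\mu_e,
\end{equation}
and this sum is orthogonal for the linking form. A frame attached to $A\subset E$ will always be chosen to miss the balls $C_e$ with $e\notin A$.

\section{A lower bound for the surgery distance}\label{sec:bound}

Let $p$ be an odd prime and $\ell\equiv1\pmod p$ another prime. Fix $\zeta\in\F_\ell^\times$ of order~$p$. For a compact connected manifold $Y$ and a character $\chi\in H^1(Y;\F_p)$, let $h_\ell(Y,\chi)$ be the dimension of the first homology of $Y$ with coefficients in $\F_\ell$, twisted by~$\zeta^\chi$. It is at most the number of generators of $\pi_1(Y)$. We write $r_p(Y)=\dim H^1(Y;\F_p)$.

\subsection{Characters along a sequence of surgeries}

\begin{lem}\label{lem:surgery}
Let $Y$ and $Y'$ be closed oriented 3-manifolds related by $n$ Dehn surgeries. There is a subspace $V\subset H^1(Y;\F_p)$ with
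\[
\codim V\leq\tfrac12\bigl(n+r_p(Y)-r_p(Y')\bigr)\leq n,
\]
and an injection $V\to H^1(Y';\F_p)$, $\chi\mapsto\chi'$, such that $|h_\ell(Y,\chi)-h_\ell(Y',\chi')|\leq n$ for all $\chi\in V$ and all $\ell$.
\end{lem}

\begin{proof}
First let $Y$ and $Y'$ be Dehn fillings of a manifold $M$ with torus boundary. The restriction $H^1(M;\F_p)\to H^1(\partial M;\F_p)$ has rank one by Poincar\'e duality. The subspaces $H^1(Y;\F_p)$ and $H^1(Y';\F_p)$ of $H^1(M;\F_p)$ both contain its kernel. So they are equal, or one is a hyperplane in the other. Let $\chi$ lie in both. A Dehn filling attaches one 2-cell and one 3-cell, so each of $h_\ell(Y,\chi)$ and $h_\ell(Y',\chi)$ equals $h_\ell(M,\chi)$ or $h_\ell(M,\chi)-1$.

Now follow the sequence of $n$ surgeries, starting with all of $H^1(Y;\F_p)$. Whenever $r_p$ drops, keep only the characters in the hyperplane that survives. Let $V$ consist of the characters kept until the end. If $r_p$ drops $n_-$ times and rises $n_+$ times, then $\codim V\leq n_-$. The claim follows from $n_-+n_+\leq n$ and $n_--n_+=r_p(Y)-r_p(Y')$.
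\end{proof}

\subsection{The twisted homology of a modified knot}
A character $\chi$ of $\Sigma(S)$ restricts to each lifted body. Taking $\rho=\zeta^\chi$ in \eqref{eq:Delta}, we get a number $\Delta\in\F_\ell$ for each lifted pair.

\begin{lem}\label{lem:twisted}
Let $K=S[I]$, where all pairs have coefficients $(0,0)$. There is an isomorphism $H_1(\Sigma(K))\cong H_1(\Sigma(S))$ under which the following hold for all $p$, $\ell$ and $\chi$.
\begin{enumerate}[label=(\roman*)]
\item $h_\ell(\Sigma(K),\chi)$ is at least the number of lifted pairs with $\Delta=0$.
\item $h_\ell(\Sigma(K),\chi)\leq h_\ell(\Sigma(S),\chi)+4c$, where $c$ is the number of pairs whose parameter $m$ is not divisible by $\ell$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $Y=\Sigma(S)$ and $Y'=\Sigma(K)$. The lifted rectangles are disjoint disks in~$Y$. Push them from $Y\times\{1\}$ into $Y\times[0,1]$ and remove their neighborhoods. This amounts to attaching 1-handles. Then attach 2-handles along the lifts of the curves~$\alpha$. We obtain a cobordism $W$ from $Y$ to $Y'$. A character of $Y$ pulls back to $Y\times[0,1]$, and it extends over the 2-handles by Lemma~\ref{lem:pair}(ii).

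Each lift of a curve $\alpha$ meets only its own lifted rectangle. So the differential of the twisted handle complex $C_*(W,Y)$ is a diagonal matrix. By Lemma~\ref{lem:pair}(iii), its entries are the numbers $\Delta$, up to units. For untwisted integer coefficients, these all equal~$1$. Thus $W$ is a homology cobordism, which provides the isomorphism.

(i) Use twisted coefficients. The dimension of $H_1(W,Y)$ is the number of vanishing entries. The map $H_0(Y)\to H_0(W)$ is an isomorphism, so $H_1(W)$ surjects onto $H_1(W,Y)$. Since $W$ is built from $Y'$ by attaching 2- and 3-handles, $H_1(Y')$ surjects onto $H_1(W)$.

(ii) Build a cobordism $W_0$ from $Y$ to a manifold $Y_0$ in the same way, using only the pairs with $\ell\mid m$. For these, $\Delta=1$ whatever the character. So $H_*(W_0,Y)$ vanishes with coefficients twisted by $\zeta^\chi$ or by $\zeta^{-\chi}$. By duality, so does $H_*(W_0,Y_0)$. Hence $h_\ell(Y_0,\chi)=h_\ell(Y,\chi)$. Now $Y'$ is obtained from $Y_0$ by surgery on $4c$ curves, and the two characters agree on the exterior $M$ of these curves. As in the proof of Lemma~\ref{lem:surgery}, we get $h_\ell(Y',\chi)\leq h_\ell(M,\chi)\leq h_\ell(Y_0,\chi)+4c$.
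\end{proof}

\subsection{Choosing the loads}
The following proposition is the source of both lower bounds in Section~\ref{sec:embed}.

\begin{prop}\label{prop:key}
Let $Z_1,Z_2,\dots$ be a finite or infinite sequence of disjoint frames. For each $i$, fix a positive integer $R_i$, and an odd prime $p_i$ that is at least the number of holes of~$Z_i$. Then the frames can be loaded so that the following holds.

Let $S$ and $S'$ be connected sums of at most $R$ twist knots, admissible for all frames. Let $I$ and $I'$ be finite sets of indices with $n=u_\Sigma(S[I],S'[I'])\leq R$, and let $p$ be an odd prime. Then there is a subspace $V\subset H^1(\Sigma(S);\F_p)$ with
\[
\codim V\leq\tfrac12\bigl(n+r_p(\Sigma(S))-r_p(\Sigma(S'))\bigr)\leq n,
\]
such that every frame $Z_i$ with $i\in I\setminus I'$, $p_i=p$ and $R_i\geq R$ has a rim whose lifts are annihilated by all of $V$.
\end{prop}

\begin{proof}
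Choose distinct primes $\ell_i\equiv1\pmod{p_i}$, and define recursively
\[
M_i=2R_i+1+4\sum_{j<i}M_j\ell_j.
\]
For each $k\in\{1,\dots,\ell_i\}$, put into $Z_i$ exactly $M_i$ pairs with parameters $m=k\,\ell_1\cdots\ell_{i-1}$ and $q=1$, and with coefficients $(0,0)$. So $Z_i$ contains $M_i\ell_i$ pairs. Their parameters $m$ run $M_i$ times through each residue modulo $\ell_i$, and are divisible by $\ell_j$ for all $j<i$.

Apply Lemma~\ref{lem:surgery} to $\Sigma(S[I])$ and $\Sigma(S'[I'])$, and identify characters by Lemma~\ref{lem:twisted}. This gives a subspace $V$ with the stated codimension. Let $Z_i$ be as in the statement, and let $\chi\in V$.

The manifold $\Sigma(S')$ is a sum of at most $R$ lens spaces, so $h_{\ell_i}(\Sigma(S'),\chi')\leq R$. Since $i\notin I'$, the pairs defining $S'[I']$ with $\ell_i\nmid m$ all lie in frames $Z_j$ with $j<i$. So Lemmas~\ref{lem:surgery} and~\ref{lem:twisted}(ii) give
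\[
h_{\ell_i}\bigl(\Sigma(S[I]),\chi\bigr)\leq n+R+4\sum_{j<i}M_j\ell_j<M_i.
\]
Suppose $\chi$ detects $Z_i$. Then $\prod_j(1-t_j)$ is a unit of $\F_{\ell_i}$ on either lift of the body. So at least $M_i$ lifted pairs have $\Delta=0$, which contradicts Lemma~\ref{lem:twisted}(i).

Thus $V$ is covered by the annihilators of the lifted rims of $Z_i$, of which there are at most~$p$. A vector space over $\F_p$ is not a union of $p$ or fewer proper subspaces. So one of these annihilators contains $V$.
\end{proof}

\section{Embeddings into the Gordian graph}\label{sec:embed}

For a vertex $z$ of a graph $\Gamma$ and an integer $j\geq0$, let $E(z,j)$ be the set of edges joining a vertex at distance $j$ from $z$ to one at distance $j+1$. If $E(z,j)$ is non-empty, we call $(z,j)$ a \emph{ball}, and say that it \emph{contains} the vertices $v$ with $d(z,v)\leq j$. A ball contains exactly one end of an edge $e$ if and only if $e\in E(z,j)$. For fixed $z$, the sets $E(z,j)$ are pairwise disjoint.

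\subsection{Proof of Theorem~\ref{thm:finite}: finite graphs}
Color the vertices black and white so that every edge has one end of each color. Let $E$ be the set of edges, choose an odd prime $p\geq|E|$, and put $S=S(E,p)$. Call a ball $(z,j)$ \emph{black} if the vertices at distance exactly $j$ from $z$ are black. For each black ball $(z,j)$, attach a frame to $E(z,j)$. Load these frames by Proposition~\ref{prop:key}, with all $p_i=p$ and all $R_i=|E|$.

Let $I_v$ be the set of black balls containing $v$, and define
\[
K_v=\begin{cases}S[I_v]&\text{if $v$ is black,}\\ S^e[I_v]&\text{if $v$ is white, where $e$ is any edge at $v$.}\end{cases}
\]
Let us check that the choice of $e$ does not matter. A black ball containing a white vertex $v$ also contains all neighbors of~$v$. So the frames in $I_v$ miss $C_e$ for every edge $e$ at~$v$. Given two such edges $e\neq f$, let $S^{ef}$ be the knot with both switches open. Then
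\[
S^e[I_v]=S^{ef}[I_v]\,\#\,T_p=S^f[I_v].
\]

\emph{The upper bound.} Let $e$ join a black vertex $v$ to a white vertex $w$. The frames in the symmetric difference of $I_v$ and $I_w$ are attached to sets containing~$e$. By Lemma~\ref{lem:switch}, one crossing change turns $K_v$ into $S^e[I_v]=S^e[I_w]=K_w$. Hence $u(K_v,K_w)\leq d(v,w)$ for all vertices $v,w$.

\emph{The lower bound.} Let $v,w$ be arbitrary vertices, and put $n=u_\Sigma(K_v,K_w)$. By the upper bound and \eqref{eq:chain}, we have $n\leq|E|$. Let $\epsilon(v)$ be $1$ if $v$ is black, and $0$ if $v$ is white. The knot $S$ or $S^e$ underlying $K_v$ has a double branched cover with $r_p=|E|-1+\epsilon(v)$. So Proposition~\ref{prop:key} provides a subspace $V$ with
\[
\codim V\leq\tfrac12\bigl(n+\epsilon(v)-\epsilon(w)\bigr).
\]
The black balls $(v,j)$ with $j<d(v,w)$ lie in $I_v\setminus I_w$. They correspond to the black vertices other than $w$ on a geodesic from $v$ to $w$, so their number is
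\[
\tfrac12\bigl(d(v,w)+\epsilon(v)-\epsilon(w)\bigr).
\]
For each of them, $V$ annihilates $\mu_{e_j}$ for some $e_j\in E(v,j)$. The edges $e_j$ are distinct. Their switches are closed, since none of them is incident to $v$ if $v$ is white. So the classes $\mu_{e_j}$ are linearly independent by \eqref{eq:basis}, and $\codim V$ is at least their number. It follows that $n\geq d(v,w)$. Together with \eqref{eq:chain}, this proves the theorem. \qed

\begin{remark}
The knots $K_v$ with $v$ black are all smoothly concordant, so no concordance invariant can see their distances. Indeed, attach to $S^3\times[0,1]$ one 1-handle and one 2-handle for each pair, as in the proof of Lemma~\ref{lem:twisted}. These handles cancel by Lemma~\ref{lem:pair}(i), and so $S\times[0,1]$ becomes a concordance from $S$ to $S[I_v]$.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:infinite}: infinite graphs}
Now we cannot afford one summand for every edge. Instead, we use few summands, and place many switches in general position with respect to their homology.

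Fix a vertex $o$ and write $|v|=d(o,v)$. Call a ball $(z,j)$ \emph{small} if $j<|z|/2$, and let $I_v$ be the set of small balls containing~$v$. Such a ball has $|z|<2|v|$, so $I_v$ is finite. Assign distinct positive integers $n_e$ to the edges. For $s\geq1$, let $E_s$ be the union of the sets $E(z,j)$ over all small balls with $|z|=s$. Each $E_s$ is finite, and each edge lies in only finitely many~$E_s$. Choose distinct odd primes $\pi_s$ such that $\pi_s>n_e$ for all $e\in E_s$. In particular, $\pi_s>|E_s|$. For $i\geq1$, put
\[
N_i=\pi_i\,\pi_{i+1}\cdots\pi_{2i-1}.
\]

\emph{The summands.} Let $U$ be the unknot. Choose disjoint balls $C_1,C_2,\dots$, each meeting $U$ in a trivial arc, that converge to a point $\infty\in U$. In $C_i$, choose an open switch $A_i$ whose closing ties the knot $T_{N_i}$. Let $S_s$ be obtained from $U$ by closing $A_1,\dots,A_s$.

Let $a_i\subset\Sigma(U)=S^3$ be the oriented core of the solid torus over $A_i$, with meridian~$\mu_i$. The knots $a_i$ lie in disjoint balls, and $\Sigma(S_s)$ is obtained by surgery on $a_1,\dots,a_s$. So $H_1(\Sigma(S_s))=\bigoplus_{i\leq s}(\Z/N_i)\mu_i$. A curve $\kappa$ outside of the solid tori has the class $\sum_{i\leq s}\lk(\kappa,a_i)\mu_i$.

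\emph{The switches.} For each edge $e$, we choose an arc $\gamma_e$ that meets $U$ exactly in its end points, and that misses $\infty$ and all~$A_i$. Its preimage in $\Sigma(U)$ is a knot $\kappa_e$, which we orient. We require that
\begin{equation}\label{eq:vandermonde}
\lk(\kappa_e,a_i)\equiv n_e^{\,i}\pmod{N_i}\qquad\text{whenever $i\leq s$ and $e\in E_s$.}
\end{equation}
For each $e$, these are finitely many conditions, and they can be met as follows. Start with any arc, and take its band sum with a parallel copy of the rim of~$A_i$. This changes $\kappa_e$ by the difference of the two lifts of the rim, which are oppositely oriented meridians of~$a_i$. So it changes $\lk(\kappa_e,a_i)$ by $2$ or $-2$, as we please, and leaves the other linking numbers alone. As $N_i$ is odd, every residue can be reached.

A thin neighborhood $B_e$ of $\gamma_e$ meets $U$ in a rational tangle. We make $B_e$ into a closed switch by identifying this tangle with $R(2)$ in any way. Its lifted rim is homologous to $\pm2\kappa_e$ in every $\Sigma(S_s)$.

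For each small ball $(z,j)$, we attach a frame to $E(z,j)$, away from $\infty$ and the~$A_i$. The switches $B_e$ and the frames are chosen one at a time, each frame after its switches, and each object avoiding the finitely many earlier ones as in Section~\ref{subsec:switches}. Load the frames by Proposition~\ref{prop:key}, using the prime $\pi_{|z|}$ and the integer $|z|$ for the frame of~$(z,j)$. Define
\[
K_v=S_{|v|}[I_v].
\]

\emph{The upper bound.} Let $e$ join $v$ to $w$, and put $s=|v|$. By Lemma~\ref{lem:switch}, both $S_s[I_v]$ and $S_s[I_w]$ are one crossing change away from $S_s^e[I_v]=S_s^e[I_w]$. At most one further crossing change, in one of the $A_i$, turns $S_s[I_w]$ into~$K_w$. Hence $u(K_v,K_w)\leq3\,d(v,w)$ for all $v,w$.

\emph{The lower bound.} Let $v\neq w$ with $|w|\leq|v|=s$, so that $d(v,w)\leq2s$. Put $n=u_\Sigma(K_v,K_w)$. If $n>s$, we are done. Otherwise, Proposition~\ref{prop:key} with $R=s$ and $p=\pi_s$ provides a subspace $V\subset H^1(\Sigma(S_s);\F_p)$ of codimension at most~$n$.

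Let $k=\min\bigl(d(v,w),\lceil s/2\rceil\bigr)$. The balls $(v,j)$ with $0\leq j<k$ are small and lie in $I_v\setminus I_w$. So $V$ annihilates $\kappa_e$ for $k$ distinct edges $e\in E_s$. The space $H_1(\Sigma(S_s);\F_p)$ has as a basis the $\lceil s/2\rceil$ classes $\mu_i$ with $s/2<i\leq s$. By \eqref{eq:vandermonde}, the coordinates of $\kappa_e$ in this basis are consecutive powers of~$n_e$. The numbers $n_e$ with $e\in E_s$ are distinct and non-zero modulo~$p$. By Vandermonde's determinant, our $k$ classes $\kappa_e$ are linearly independent. Thus $n\geq k\geq d(v,w)/4$. \qed

\subsection{From graphs to metric spaces}

\begin{proof}[Proof of Corollary~\ref{cor:metric}]
Write $\delta$ for the metric of the given space $X$.

(i) Join any two distinct points $x,y\in X$ by a new path of length $\delta(x,y)$. The resulting graph contains $X$ isometrically. The condition on perimeters makes it bipartite, so Theorem~\ref{thm:finite} applies.

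(ii) Apply (i) to the metric $2\lceil\delta/2\rceil$.

(iii) Replace $X$ by a maximal 1-separated subset, and $\delta$ by $\lceil\delta\rceil$. Then distances are integers and bounded sets are finite. Fix $o\in X$ and write $|x|=\delta(o,x)$. Build a graph from $X$ and a ray with vertices $o=o_0,o_1,o_2,\dots$ as follows. Join each $x\neq o$ to $o_{|x|}$ by a path of length~$|x|$. Join distinct $x,y\in X$ by a path of length $\delta(x,y)$ whenever $|y|\leq|x|\leq2|y|$.

All valences are finite, and $d\geq\delta$ on $X$ by the triangle inequality. If $|x|>2|y|$, then the route along the ray shows $d(x,y)\leq2|x|\leq4\,\delta(x,y)$. So $\delta\leq d\leq4\delta$ on $X$, and Theorem~\ref{thm:infinite} applies.

(iv) The graphs of an expander family admit no coarse embeddings into Hilbert space with common control functions \cite[Chapter~5]{NY}. By (ii), a coarse embedding of the set of knots would provide such embeddings.
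\end{proof}

\section{The four-genus}\label{sec:genus}

\subsection{Casson--Gordon signatures}
Let $Y$ be a closed oriented 3-manifold. We now regard $\chi\in H^1(Y;\F_p)$ as a homomorphism to the complex $p$-th roots of unity. Let $\eta(Y,\chi)$ be the dimension of the first homology of $Y$ with twisted complex coefficients, and let $\sigma(Y,\chi)$ be the Casson--Gordon signature \cite{CG}. The latter is additive under connected sums, changes sign with the orientation, and vanishes for $\chi=0$. We choose its sign so that
\[
\sigma(Y',\chi)-\sigma(Y,\chi)=\sign(W)-\sign(W,\chi)
\]
for every cobordism $W$ from $Y$ to $Y'$ carrying a character~$\chi$.

We use Gilmer's theorem in the following weakened form, in which the signature of the knot has been estimated by~$2g$. It applies to locally flat surfaces since these have normal bundles \cite[Section~9.3]{FQ}.

\begin{theorem}[\cite{Gil}]\label{thm:gilmer}
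Let $K$ be a knot with $g_4^{\mathrm{top}}(K)=g$. The linking form on $H^1(\Sigma(K);\Q/\Z)$ is an orthogonal sum of two forms. The first is generated by $2g$ elements. The second has a metabolizer whose elements $\chi$ of prime order satisfy
\[
|\sigma(\Sigma(K),\chi)|\leq\eta(\Sigma(K),\chi)+6g+1.
\]
\end{theorem}

Call a pair \emph{positive} if its coefficients are $(2,1)$, and \emph{negative} if they are $(-2,-1)$. By \eqref{eq:Delta}, a character of $\Sigma(S)$ now assigns a complex number $\Delta$ to each lifted pair.

\begin{lem}\label{lem:signature}
Let $K=S[I]$, where every pair is positive or negative. There is an isomorphism $H_1(\Sigma(K))\cong H_1(\Sigma(S))$ preserving linking forms, with the following property. Suppose that for the character $\chi$, each lifted pair has $\Delta=1$ or $|\Delta|\geq2$. Let $c_+$ and $c_-$ be the numbers of positive and negative lifted pairs with $|\Delta|\geq2$. Then
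\[
\eta(\Sigma(K),\chi)=\eta(\Sigma(S),\chi),\qquad \sigma(\Sigma(K),\chi)=\sigma(\Sigma(S),\chi)+2(c_+-c_-).
\]
\end{lem}

\begin{proof}
Let $W$ be the cobordism from $Y=\Sigma(S)$ to $Y'=\Sigma(K)$ obtained by attaching 2-handles along all lifted pairs. By Lemma~\ref{lem:pair}(ii), the core of each handle closes up to an embedded sphere, and $W$ is homotopy equivalent to the wedge of $Y$ with these spheres. Spheres from different lifted pairs are disjoint. By Lemma~\ref{lem:pair}(iii), the twisted intersection form on the spheres is therefore a sum of blocks
\[
\pm\begin{pmatrix}2&\Delta\\ \overline{\Delta}&1\end{pmatrix},
\]
while the classes coming from $Y$ lie in the radical. A block has signature $\pm2$ if $\Delta=1$, and signature $0$ if $|\Delta|\geq2$. For untwisted coefficients, we always have $\Delta=1$. This gives the formula for $\sigma$.

All blocks are invertible, and the untwisted ones are invertible over~$\Z$. So $H_2(W)\to H_2(W,Y')$ is surjective, and $H_1(Y')\cong H_1(W)\cong H_1(Y)$, both with twisted and with integer coefficients.

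Finally, every class in $H_1(Y)$ is represented by a curve outside of the lifted bodies, which are handlebodies. By Lemma~\ref{lem:pair}(ii), such curves have linking number zero with the lifted pairs. So the surgery does not change their mutual linking numbers.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:genus}}
Let $E$ be the set of edges. Let $\mathcal{F}$ be the finite set of non-constant integer-valued 1-Lipschitz functions on the vertices with minimum~$0$. Choose distinct odd primes $p_f\geq2|E|/\varepsilon$ for $f\in\mathcal{F}$, let $N$ be their product, and put $S=S(E,N)$. Let $c$ be an upper bound for $|\sigma(\Sigma(T_N),\chi)|$ over all characters of prime order. Choose an integer $M\geq(c+9)|E|/(2\varepsilon)$.

For $f\in\mathcal{F}$ and $0\leq j<\max f$, let $E(f,j)$ be the non-empty set of edges on whose ends $f$ takes the values $j$ and $j+1$. Attach two frames $Z^+_{f,j}$ and $Z^-_{f,j}$ to $E(f,j)$. Load the first with $M$ positive pairs and the second with $M$ negative pairs, all with parameters
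\[
m=3N^{|E|},\qquad q=N/p_f.
\]
For each $(f,j)$, let $I_v$ contain $Z^+_{f,j}$ if $f(v)>j$, and $Z^-_{f,j}$ otherwise. Define $K_v=S[I_v]$. Given $a\neq0$ as in the theorem, put $K=\#_v\,a_vK_v$.

\emph{The upper bound.} Let $e$ join $v$ to $w$. By Lemma~\ref{lem:switch}, opening $B_e$ and closing it again turns $K_v$ into~$K_w$. These two crossing changes have opposite signs. Their trace is an immersed annulus with two double points of opposite signs, which can be removed by adding one tube. So $g_4(K_v\#-K_w)\leq1$. By \eqref{eq:transport}, $K$ is concordant to a sum of $\|a\|$ such knots, and thus $g_4(K)\leq\|a\|$.

\emph{The lower bound.} By \eqref{eq:transport}, there is an $f\in\mathcal{F}$ with $\sum_va_vf(v)=\|a\|$. Put $p=p_f$. Let us first consider a character $\chi\in H^1(\Sigma(K_v);\F_p)$, and let $z(\chi)$ be the number of its coordinates $\chi(\mu_e)$ that vanish.

In the frames belonging to functions other than $f$, we have $p\mid q$, and so $\Delta=1$. In $Z^\pm_{f,j}$, we have $\Delta=1$ unless $\chi$ detects the frame. If it does, then every factor $1-t^q$ in \eqref{eq:Delta} has absolute value at least $1/N$, and so $|\Delta|\geq2$ on both lifts.

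Among the frames of $f$, the set $I_v$ contains $f(v)$ positive ones and $\max f-f(v)$ negative ones. They are attached to disjoint sets, so at most $z(\chi)$ of them are not detected. Lemma~\ref{lem:signature} gives $\eta(\Sigma(K_v),\chi)\leq|E|$ and
\begin{equation}\label{eq:sigma}
\bigl|\sigma(\Sigma(K_v),\chi)-4M\bigl(2f(v)-\max f\bigr)\bigr|\leq4Mz(\chi)+c|E|.
\end{equation}

Now put $r=|E|\sum_v|a_v|$ and $g=g_4^{\mathrm{top}}(K)$. The upper bound and \eqref{eq:transport} show that
\[
g\leq\|a\|\leq r\leq2|E|\,\|a\|.
\]
By \eqref{eq:basis}, the $p$-primary part of $H^1(\Sigma(K);\Q/\Z)$ is $\F_p^r$, with a non-degenerate diagonal linking form. Theorem~\ref{thm:gilmer} provides an isotropic subspace $H\subset\F_p^r$ with $\dim H\geq r/2-g$.

Suppose $z_0$ of the coordinates vanish identically on~$H$. Then $H$ lies in a non-degenerate subspace of dimension $r-z_0$. So $2\dim H\leq r-z_0$, and hence $z_0\leq2g$. Every other coordinate vanishes on a proportion $1/p$ of~$H$. By averaging, some $\chi\in H$ has at most $2g+r/p$ vanishing coordinates. Summing \eqref{eq:sigma} over the summands of $K$, and using $\sum a_v=0$, we get
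\[
\sigma(\Sigma(K),\chi)\geq8M\|a\|-4M(2g+r/p)-cr.
\]
Forming a connected sum raises the total of $\eta$ by at most one, so $\eta(\Sigma(K),\chi)\leq2r$. Hence $\sigma(\Sigma(K),\chi)\leq9r$, by Theorem~\ref{thm:gilmer} if $\chi\neq0$, and trivially otherwise. Combining the two estimates yields
\[
g\geq\|a\|-\frac{r}{2p}-\frac{(c+9)\,r}{8M}\geq(1-\varepsilon)\|a\|,
\]
by the choice of $p$ and $M$. \qed

\subsection{Metric spaces and normed spaces}
The averaging in part (ii) below is a discrete version of the argument by which Godefroy and Kalton \cite{GK} embed a separable Banach space into its Lipschitz-free space.

\begin{proof}[Proof of Corollary~\ref{cor:genus}]
(i) Embed the space isometrically into a finite graph $\Gamma$, as in the proof of Corollary~\ref{cor:metric}(i). Apply Theorem~\ref{thm:genus} with $\varepsilon$ less than the inverse of the diameter of~$\Gamma$. The 0-chain $v-w$ has norm $d(v,w)$. Since genera are integers, both genera of $K_v\#-K_w$ equal $d(v,w)$.

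(ii) Every finite-dimensional normed space embeds linearly into some $(\R^k,|\cdot|_\infty)$ with distortion arbitrarily close to~$1$. By Theorem~\ref{thm:genus}, it therefore suffices to embed $(\R^k,|\cdot|_\infty)$ almost isometrically into a space of 0-chains with the transportation norm.

Make $\Z^k$ into a graph by joining points at $\ell^\infty$-distance~$1$. Let $b$ be the sum of the vertices in $\{1,\dots,L\}^k$. Let $\tau_x$ denote translation by $x$, and $\tau_i$ translation by the $i$-th basis vector. Define
\[
\psi(x)=L^{-k}\sum_{i=1}^kx_i\,(\tau_i-1)\,b\qquad(x\in\R^k).
\]
We take for $\Gamma$ a box in $\Z^k$ large enough to contain the finitely many translates of $b$ occurring in this proof. Testing against the coordinate functions shows $\|\psi(x)\|\geq|x|_\infty$.

Now let $x\in\{\pm1\}^k$. In the group ring of $\Z^k$, the element $\sum_ix_i(\tau_i-1)-(\tau_x-1)$ lies in the square of the augmentation ideal. So it is a finite sum, independent of $L$, of terms $\pm\tau_y(\tau_i-1)(\tau_j-1)$. The chain $(\tau_j-1)b$ consists of $2L^{k-1}$ signed vertices. Hence each of these terms sends $b$ to a chain of norm at most $2L^{k-1}$. Since $\|(\tau_x-1)b\|\leq L^k$, we obtain $\|\psi(x)\|\leq1+O(1/L)$. By convexity, $\|\psi(x)\|\leq(1+O(1/L))\,|x|_\infty$ for all $x\in\R^k$. It remains to take $L$ large and to rescale.
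\end{proof}

\begin{thebibliography}{Liv23}

\bibitem[AK]{AK} N.~Askitas and E.~Kalfagianni, \emph{On knot adjacency}, Topology Appl. \textbf{126} (2002).

\bibitem[Baa]{Baa} S.~Baader, \emph{Note on crossing changes}, Q. J. Math. \textbf{57} (2006).

\bibitem[CG]{CG} A.~J. Casson and C.~McA. Gordon, \emph{On slice knots in dimension three}, Proc. Sympos. Pure Math. \textbf{32}, Part 2, Amer. Math. Soc., 1978.

\bibitem[Eft]{Eft} E.~Eftekhary, \emph{Rational tangle replacements and knot Floer homology}, arXiv:2203.09319.

\bibitem[FQ]{FQ} M.~H. Freedman and F.~Quinn, \emph{Topology of 4-manifolds}, Princeton Univ. Press, 1990.

\bibitem[GG]{GG} J.-M. Gambaudo and \'E.~Ghys, \emph{Braids and signatures}, Bull. Soc. Math. France \textbf{133} (2005).

\bibitem[Gil]{Gil} P.~M. Gilmer, \emph{On the slice genus of knots}, Invent. Math. \textbf{66} (1982).

\bibitem[GK]{GK} G.~Godefroy and N.~J. Kalton, \emph{Lipschitz-free Banach spaces}, Studia Math. \textbf{159} (2003).

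\bibitem[HU]{HU} M.~Hirasawa and Y.~Uchida, \emph{The Gordian complex of knots}, J. Knot Theory Ramifications \textbf{11} (2002).

\bibitem[HW]{HW} N.~R. Hoffman and G.~S. Walsh, \emph{The big Dehn surgery graph and the link of $S^3$}, Proc. Amer. Math. Soc. Ser. B \textbf{2} (2015).

\bibitem[Ilt]{Ilt} D.~Iltgen, \emph{A lower bound on the stable 4-genus of knots}, Algebr. Geom. Topol. \textbf{22} (2022).

\bibitem[ILM]{ILM} D.~Iltgen, L.~Lewark, and L.~Marino, \emph{Khovanov homology and rational unknotting}, arXiv:2110.15107.

\bibitem[JLM]{JLM} S.~Jabuka, B.~Liu, and A.~H. Moore, \emph{Knot graphs and Gromov hyperbolicity}, Math. Z. \textbf{301} (2022).

\bibitem[LMZ]{LMZ} L.~Lewark, L.~Marino, and C.~Zibrowius, \emph{Khovanov homology and refined bounds for Gordian distances}, arXiv:2409.05743.

\bibitem[Liv10]{Liv10} C.~Livingston, \emph{The stable 4-genus of knots}, Algebr. Geom. Topol. \textbf{10} (2010).

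\bibitem[Liv23]{Liv23} C.~Livingston, \emph{Critical point counts in knot cobordisms: abelian and metacyclic invariants}, Trans. Amer. Math. Soc. Ser. B \textbf{10} (2023).

\bibitem[Mar]{Mar} J.~March\'e, \emph{About the Gordian graph at infinity}, C. R. Math. Acad. Sci. Paris \textbf{340} (2005).

\bibitem[MP]{MP} A.~N. Miller and M.~Powell, \emph{Stabilization distance between surfaces}, Enseign. Math. \textbf{65} (2019).

\bibitem[Mon]{Mon} J.~M. Montesinos, \emph{Surgery on links and double branched covers of $S^3$}, Knots, groups, and 3-manifolds, Ann. of Math. Studies \textbf{84}, Princeton Univ. Press, 1975.

\bibitem[NY]{NY} P.~W. Nowak and G.~Yu, \emph{Large scale geometry}, European Math. Soc., 2012.

\bibitem[Wen]{Wen} H.~Wendt, \emph{Die gordische Aufl\"osung von Knoten}, Math. Z. \textbf{42} (1937).

\end{thebibliography}
\end{document}
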